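\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Classes of graphs with exponentially few cycle sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s and Faudree asked how many subsets of $\{3,\ldots,n\}$ occur as the set of cycle lengths of an $n$-vertex graph. Faudree's construction gives about $2^{n/2}$ such sets, while the upper bounds of Verstra\"{e}te and Nenadov have the form $2^{n-o(n)}$. We prove an upper bound $2^{(1-c)n}$ for graphs of minimum degree at least three, and for every proper minor-closed class, in particular for planar graphs. For outerplanar graphs we show that the answer is $2^{n/2+o(n)}$. The main tool is an optimal container lemma, which also removes the logarithmic factor from Nenadov's bound for arbitrary graphs.
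\end{abstract}

\section{Introduction}

The \emph{cycle set} $\cS(G)$ of a graph $G$ is the set of lengths of its cycles. A great deal is known about conditions which force this set to be large. Milans, Pfender, Rautenbach, Regen and West \cite{milans} found $\Omega(\sqrt p)$ cycle lengths in every Hamiltonian graph with $p$ chords. For $n$-vertex Hamiltonian graphs of minimum degree at least three, Buci\'c, Gishboliner and Sudakov \cite{bgs} found $n^{1-o(1)}$ lengths, and this was recently improved to $\Omega(n)$ by Chen, Hao and Shan \cite{chs} and by Li, Yu and Zhou \cite{lyz}.

Much less is known about which sets can occur. Erd\H{o}s and Faudree \cite{erdos} asked for the number of cycle sets of $n$-vertex graphs. Verstra\"{e}te \cite{verstraete} proved that it is at most $2^{n-n^{1/10}}$, and Nenadov \cite{nenadov} lowered this to $2^{n-\Omega(\sqrt n/\log^{3/2}n)}$. In the other direction, Faudree considered a path $1,\ldots,n$ in which the vertex $1$ is joined to an arbitrary set $A$ of vertices larger than $n/2+1$. The cycle lengths exceeding $n/2+1$ are exactly the elements of $A$, so these graphs give $\Omega(2^{n/2})$ cycle sets.

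The main question left by these bounds is whether cycle sets form an exponentially small fraction of all sets, and if so, what the exponent is. We prove an exponential bound for two large families of graphs, and determine the exponent for a class containing Faudree's examples. Call a vertex of degree at least three a \emph{branch vertex}.

\begin{theorem}\label{thm:branch}
There are constants $c,C>0$ such that for $n \ge 3$ and $m\ge C\log^2 n$, the $n$-vertex graphs with at least $m$ branch vertices have at most $2^{n-cm}$ different cycle sets. In particular, for large $n$, graphs of minimum degree at least three have at most $2^{(1-c)n}$ cycle sets.
\end{theorem}

The second result makes no assumption on the degrees. It applies to every class with strongly sublinear separators (see Section~\ref{sec:def}), and hence to planar graphs \cite{lt} and to graphs excluding any fixed minor \cite{ast}.

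\begin{theorem}\label{thm:sep}
For every class $\cG$ with strongly sublinear separators there is $c>0$ such that, for large $n$, the $n$-vertex graphs in $\cG$ have at most $2^{(1-c)n}$ different cycle sets.
\end{theorem}

Faudree's graphs are outerplanar. Nenadov \cite{nenadov} raised the problem of improving the exponent $1/2$ which they give. Within this class it cannot be improved.

\begin{theorem}\label{thm:outer}
The number of different cycle sets of $n$-vertex outerplanar graphs is $2^{n/2+o(n)}$.
\end{theorem}

We do not obtain an exponential bound for arbitrary graphs. What the method gives there is the removal of the logarithmic factor, which was posed as a problem in \cite{nenadov}.

\begin{corollary}\label{cor:general}
The $n$-vertex graphs have at most $2^{n-\Omega(\sqrt n)}$ different cycle sets. For fixed $d$, the $d$-degenerate ones have at most $2^{n-\Omega(n/\log n)}$.
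\end{corollary}

As in \cite{nenadov,verstraete}, we may restrict attention to graphs with an almost spanning cycle, and as in \cite{nenadov} we then use containers. We show that the cycle set of such a graph with $m$ branch vertices contains a sumset $A+B$ in which \emph{both} summands have size $\Omega(m)$. A sumset of this kind has a large subset with a short description. This gives a container lemma which is optimal up to the constant in the exponent (Lemma~\ref{lem:container}).

The summands come from a strengthening of the theorem of Chen, Hao and Shan, proved in Section~\ref{sec:paths} by their method. The strengthening is needed because the branch vertices may owe their degree to a few vertices outside the long cycle, each of which a cycle can visit only once. Theorem~\ref{thm:outer} is independent of that section. There we find a sumset whose summands essentially determine the whole cycle set.

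\section{Definitions}\label{sec:def}

Logarithms are to base two, and we omit rounding where it plays no role.

\begin{itemize}
\item A \emph{chord} of a path or a cycle is an edge joining two of its non-consecutive vertices. For a set $F$ of chords of a path $P$, let $V(F)$ be the set of their ends. A path or a cycle in $P+F$ is \emph{admissible} if the chords it uses are pairwise vertex-disjoint. Let $L(P,F)$ be the set of lengths of admissible paths between the ends of $P$. The \emph{savings} of $(P,F)$ are the numbers $e(P)-\ell$ with $\ell\in L(P,F)$. They are non-negative and include $0$.

\item Let $X=x_0\ldots x_r$ and $Y=y_0\ldots y_s$ be disjoint paths. A \emph{set of rungs} is a set of edges between $X$ and $Y$ with distinct ends on $X$. Again, a path is \emph{admissible} if its rungs are pairwise vertex-disjoint. For a rung $e=x_iy_j$ put
$$
i_e=i,\qquad j_e=j,\qquad u_e=i+j,\qquad v_e=i-j .
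$$
We write $E<E'$ if $i_e<i_{e'}$ and $j_e<j_{e'}$ for all $e\in E$ and $e'\in E'$. The \emph{box} of a non-empty set $E$ consists of $E$ and the shortest subpaths of $X$ and $Y$ containing the ends of its rungs. It has a first and a last vertex on each of the two paths.

\item A class $\cG$ closed under taking subgraphs has \emph{strongly sublinear separators} if there are $K>0$ and $0<\alpha<1$ with the following property. Every $k$-vertex graph in $\cG$ is the union of two edge-disjoint subgraphs which share at most $Kk^{1-\alpha}$ vertices, and each of which has at most $2k/3$ further vertices.
\end{itemize}

For finite non-empty sets of integers we use $|A_1+\cdots+A_t|\ge 1+\sum_i(|A_i|-1)$ without comment. We also need three standard results.

\begin{itemize}
\item \emph{The Pl\"unnecke--Ruzsa inequality} (see \cite{petridis}). If $|A+B|\le K|A|$, then $|kB-lB|\le K^{k+l}|A|$. Here $kB$ denotes the $k$-fold sumset.
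\item \emph{Olson's inequality} \cite{olson}. If $A\ne\emptyset$ and $B\ni 0$ are subsets of a finite cyclic group, then $|A+B|\ge\min\{|\langle B\rangle|,\,|A|+|B|/2\}$.
\item \emph{Pollard's inequality} \cite{pollard}. If $A,B\subseteq \mathbb Z$ are finite, $r(z)$ counts the representations of $z$ in $A+B$, and $1\le t\le\min\{|A|,|B|\}$ is an integer, then $\sum_z\min\{r(z),t\}\ge t(|A|+|B|-t)$.
\end{itemize}

\section{The admissible path lemma}\label{sec:paths}

Fix $\eta=10^{-3}$, $\rho=10^{-19}$ and $\gamma=\rho/40$. The purpose of this section is to prove the following.

\begin{lemma}\label{lem:path}
For every path $P$ and every set $F$ of chords of $P$, we have $|L(P,F)|\ge 1+\gamma|V(F)|$.
\end{lemma}

Without the requirement of admissibility, and with a different constant, this is \cite[Theorem~1.3]{chs}. We follow the proof given there, including its use of the Pl\"unnecke--Ruzsa inequality to close the induction. Since every path in it has to be made admissible, we give all details. The first two lemmata concern only the order of the rungs and are Lemmas 3.1 and 3.2 of \cite{chs}, which build on \cite{bgs}.

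\begin{lemma}\label{lem:four}
Let $F$ be a set of $m$ rungs such that every vertex is incident with fewer than $\eta m$ of them. After possibly reversing $Y$, there are subsets $F_1<F_2<F_3<F_4$ of $F$, each of size at least $\eta m$.
\end{lemma}
\begin{proof}
Greedily cut each of $X$ and $Y$ into at most $21$ subpaths, each meeting at most $(1/20+\eta)m$ rungs. Call a pair of subpaths heavy if at least $\eta m$ rungs join them. The other pairs hold at most $0.441m$ rungs, and any nine subpaths meet at most $0.459m$. By K\H{o}nig's theorem there are ten disjoint heavy pairs. By the Erd\H{o}s--Szekeres theorem, four of them appear in the same or in opposite orders on $X$ and $Y$.
\end{proof}

A \emph{block} is a set of rungs $\{f\}\cup T$, with $T$ possibly empty, of one of two types:
$$
\text{(i) } i_e>i_f,\ j_e\le j_f \text{ for all } e\in T; \qquad\qquad \text{(ii) } i_e<i_f,\ j_e\ge j_f \text{ for all } e\in T.
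$$
We split $T$ into $T^=$, consisting of the rungs with $j_e=j_f$, and $T^\times=T\setminus T^=$.

\begin{lemma}\label{lem:blocks}
Every set $E$ of rungs contains blocks $\{f_1\}\cup T_1<\cdots<\{f_t\}\cup T_t$ with $|E|\le t+4\sum_h|T_h|$.
\end{lemma}
\begin{proof}
We use induction on $|E|$. Let $p(e)$ and $q(e)$ be the ranks of $e$ along $X$ and $Y$, with ties on $Y$ broken in decreasing order of $p$. If both ranks of $e$ are smaller than those of $e'$, then $\{e\}<\{e'\}$. Let $d=\max_e|p(e)-q(e)|$. If $d=0$, take all singletons.

Otherwise, reversing both paths if necessary, there is a rung $f$ with $p(f)=k$ and $q(f)=k+d$. At least $d$ rungs satisfy $p>k$ and $q<k+d$. Let $T$ consist of $d$ of them. Then $\{f\}\cup T$ is a block on which $k\le p\le k+2d$ and $k-d<q\le k+d$. With $E'=\{e \colon p(e)\le k-2d\}$ and $E''=\{e \colon p(e)>k+2d\}$, we therefore have $E'<\{f\}\cup T<E''$. At most $4|T|$ rungs lie outside $E'\cup E''$, so it remains to apply induction to $E'$ and $E''$.
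\end{proof}

\begin{lemma}\label{lem:rungs}
Let $F$ be a set of $m$ rungs, let $x$ be an end of $X$ and let $y$ be an end of $Y$. Then the set $L$ of lengths of admissible $x$--$y$ paths has size at least $\rho m$.
\end{lemma}
\begin{proof}
We first note that $m\ge3$ implies $|L|\ge2$. Orient the paths so that $x=x_0$ and $y=y_s$. The path using only the rung $e$ has length $v_e+s+1$. If three rungs have the same value of $v$, they appear in the same strict order on both paths, and the path using all three is longer by two.

Now take a counterexample with $m$ minimal, so that $1\le|L|<\rho m$. By minimality and the previous paragraph,
\begin{equation}\label{eq:ind}
\text{every instance with $1\le m'<m$ rungs has at least $1+\rho(m'-2)/2$ lengths.}
\end{equation}
Rungs with a common end on $Y$ give paths of distinct lengths, so Lemma~\ref{lem:four} applies. Orient $X$ so that $x=x_0$, and let $F_1<F_2<F_3<F_4$ be the resulting sets. We shall find sets $A$ and $B$ with
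\begin{equation}\label{eq:AB}
|A|\ge\rho\eta m/20,\qquad |A+B|\le2|L|,\qquad |3B-B|\ge\eta m/20 .
\end{equation}
The Pl\"unnecke--Ruzsa inequality gives $|3B-B|\le|A+B|^4/|A|^3$. Together with \eqref{eq:AB} this implies $\rho\ge(\eta/40)^4$, a contradiction.

\paragraph{Case 1: $y=y_0$.} Apply Lemma~\ref{lem:blocks} to $F_1$, and separately to $F_2$. In either family of blocks, the rungs in $\bigcup_h(\{f_h\}\cup T_h^=)$ have distinct values of $u$, and $u_e+1\in L$ for every rung $e$. Hence each family satisfies
$$
t+\sum_h|T_h^=|<\rho m\qquad\text{and}\qquad\sum_h|T_h^\times|\ge\eta m/4-\rho m\ge\eta m/5 .
$$

We build an $x$--$y$ path from two disjoint strands, which start at $x_0$ and $y_0$, move forward, and are eventually joined by a rung. In each block of $F_1$ with $T_h^\times\ne\emptyset$ the strands exchange sides. One strand uses $f_h$, which joins a first vertex of the box to a last one. The other goes from the other first vertex to the other last vertex, along any admissible path in the box which avoids both ends of $f_h$. The rungs available to it are those of $T_h^\times$. Let $A$ be the sum, over these blocks, of the sets of lengths of such paths. By \eqref{eq:ind},
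$$
|A|\ge\rho(\eta m/5-2t)/2\ge\rho\eta m/20 .
$$

There are two ways in which we finish the path. We may join the strands by any $e\in F_2$, which contributes $u_e$ plus a constant to the length. Alternatively, we take a block of $F_2$ and $e\in T_h^\times$, exchange sides using $f_h$ and $e$, and join the strands by a fixed rung of $F_3$. This contributes $-\sigma_e$ plus a constant, where $\sigma_e=|i_e-i_{f_h}|+|j_e-j_{f_h}|$. All these paths are admissible. Let $B$ consist of all these numbers $u_e$ and $-\sigma_e$. Then $A+B$ is covered by two translates of $L$.

For $e\in T_h^\times$ in a block of $F_2$ we have
$$
u_e+u_{f_h}\pm\sigma_e=2(i_e+j_{f_h}),
$$
with the plus sign for type (i) and the minus sign for type (ii). The numbers on the right are distinct for distinct $e$. Thus one of $2B-B$ and $3B$ has at least $\eta m/10$ elements. Each has a translate inside $3B-B$, and \eqref{eq:AB} follows.

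\paragraph{Case 2: $y=y_s$.} Let $A$ be the set of lengths of admissible paths in the box of $F_1$ from its first vertex on $X$ to its last vertex on $Y$. By minimality, $|A|\ge\rho\eta m$.

Suppose that $E_1<E_2<\cdots$ are non-empty subsets of $F_3$, and that $I$ is a set of indices, no two consecutive. For $h\in I$, let $A_h$ be a set of lengths of admissible paths in the box of $E_h$, from a prescribed first vertex to a prescribed last vertex. We can link such paths by moving forward along $X$ and $Y$, changing sides when necessary through a fixed rung of $F_2$, of $F_4$, or of an unused $E_h$. Therefore
\begin{equation}\label{eq:concat}
L\text{ contains a translate of }A+\sum_{h\in I}A_h .
\end{equation}

Apply Lemma~\ref{lem:blocks} to $F_3$. Using \eqref{eq:concat} with the triples in the sequence $\{f_1,f_2,f_3\}<\{f_4\}<\{f_5,f_6,f_7\}<\cdots$, each of which offers two lengths, we get $t<4\rho m$. Let $I$ be the set of odd or the set of even indices, chosen so that $\sum_{h\in I}|T_h|\ge(\eta m-t)/8$. Crossing a box from $X$ to $Y$ by a single rung $e$ takes $v_e$ plus a constant number of edges. The values of $v$ on $\{f_h\}\cup T_h^=$ are distinct, so \eqref{eq:concat} gives $\sum_{h\in I}|T_h^=|<\rho m$. After removing from $I$ the indices with $T_h^\times=\emptyset$, we have
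$$
\sum_{h\in I}(|T_h^\times|-1)\ge(\eta m-t)/8-\rho m-t\ge\eta m/20 .
$$

A block of type (i) can also be crossed as follows: take $f_h$ from $X$ to $Y$, walk back along $Y$ to some $e\in T_h^\times$, return to $X$ through $e$, and continue along $X$. For type (ii), exchange the roles of $X$ and $Y$. This path is admissible, and its length is a constant minus $u_e$. Put
$$
B_1=\sum_{h\in I}\{v_e \colon e\in T_h^\times\},\qquad B_2=\sum_{h\in I}\{-u_e \colon e\in T_h^\times\},\qquad B=B_1\cup B_2 .
$$
By \eqref{eq:concat}, $|A+B|\le2|L|$. Finally, $B_1-B_2$ contains $\sum_{h\in I}\{2i_e \colon e\in T_h^\times\}$, which has at least $\eta m/20$ elements. This gives \eqref{eq:AB}.
\end{proof}

The next lemma is the admissible version of \cite[Lemma~2.2]{chs}.

\begin{lemma}\label{lem:gcd}
If a positive integer $g$ divides all savings of $(P,F)$, and $D$ is the largest saving, then $|V(F)|\le14D/g$.
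\end{lemma}
\begin{proof}
Identify $V(P)$ with consecutive integers and chords with intervals. A chord $[a,b]$ on its own saves $b-a-1\ge1$, and the savings of pairwise disjoint intervals add up to at most $D$.

Suppose $g\le2$. Repeatedly select a longest remaining interval $[a,b]$ and discard all intervals meeting it. The intervals discarded in one step have at most $3(b-a)+1\le7(b-a-1)$ ends. The selected intervals are disjoint, so $|V(F)|\le7D$.

Suppose $g\ge3$, and put $g'=g/\gcd(g,2)\ge2$. If two chords cross, say $a<a'<b<b'$, then the path using both is admissible and saves $(a'-a)+(b'-b)-2$. As $b-a\equiv b'-a'\pmod g$, this implies $a'-a\equiv1\pmod{g'}$. Colour $\mathbb Z_{g'}$ with three colours so that consecutive residues differ, and give each chord the colour of its left end. Chords of the same colour do not cross.

Within one colour class, the saving of a chord is strictly larger than the total saving of the maximal chords properly inside it, and hence larger by at least $g$. So the maximal chords of a class of size $k$ have total saving at least $gk$. Taking every second one of them gives disjoint intervals, and thus $gk\le2D$. Therefore $|V(F)|\le2|F|\le12D/g$.
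\end{proof}

We shall twice use the following dichotomy. Suppose $M=|V(F)|\ge20$. Delete an edge of $P$ to obtain paths $X$ and $Y$, each containing at least $\lfloor M/2\rfloor$ vertices of $V(F)$. Let $F_X$ and $F_Y$ be the chords inside $X$ and $Y$, and put $M_X=|V(F_X)|$ and $M_Y=|V(F_Y)|$. After possibly swapping the names of $X$ and $Y$, one of the following holds:
\begin{itemize}
\item[(a)] $F$ contains a set of at least $M/20$ rungs between $X$ and $Y$;
\item[(b)] $M_X+M_Y\ge0.9M$ and $M_X,M_Y\ge M/3$.
\end{itemize}
Indeed, (a) holds if at least $M/10$ vertices of $V(F)$ meet only chords between $X$ and $Y$, and (b) holds otherwise.

\begin{proof}[Proof of Lemma~\ref{lem:path}]
We use induction on $M=|V(F)|$. A single chord gives two lengths, so we may assume $M\ge20$. In case (a), Lemma~\ref{lem:rungs} gives at least $\max\{2,\rho M/20\}\ge1+\gamma M$ lengths.

In case (b), let $A$ and $B$ be the sets of savings of $(X,F_X)$ and $(Y,F_Y)$. Every element of $A+B$ is a saving of $(P,F)$. We may assume $d=\max A\ge\max B>0$. Let a bar denote reduction modulo $d$, so that $|\bar A|=|A|-1$ and $|\bar B|\ge|B|-1$. The set $A+B$ contains $d+B$, and no element of $d+B$ is the smallest element of $A+B$ in its residue class. Hence $|A+B|\ge|B|+|\bar A+\bar B|$. The subgroup generated by $\bar B$ has order $d/\gcd(B\cup\{d\})$, which is at least $M_Y/14$ by Lemma~\ref{lem:gcd}. Olson's inequality and induction now give
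$$
|A+B|-1\ge\min\Bigl\{\frac{M_Y}{14},\ (|A|-1)+\frac32(|B|-1)\Bigr\}\ge\min\Bigl\{\frac{M}{42},\ \gamma\Bigl(0.9M+\frac M6\Bigr)\Bigr\}\ge\gamma M . \qedhere
$$
\end{proof}

\section{Container lemmata}\label{sec:containers}

We begin with the sumset. Put $\beta=\rho\eta/100$.

\begin{lemma}\label{lem:sumset}
Let $m$ be sufficiently large. Suppose that $G$ has at least $m$ branch vertices and a cycle $H$ which misses at most $m/100$ vertices. Then $A+B\subseteq\cS(G)$ for some sets of integers with $|A|,|B|\ge\beta m$.
\end{lemma}
\begin{proof}
Suppose first that some vertex $z$ has at least $\eta m/100$ neighbours on $H$. They all lie on a path in $H-z$. Let $N_1$ and $N_2$ be the sets of positions, along this path, of the first and the second half of them. Then $(N_2+2)-N_1\subseteq\cS(G)$, and we are done. So assume that there is no such vertex.

Let $P_0$ be $H$ with one edge removed. We construct a path $P$, a set $F$ of chords of $P$ and a number $w\in\{1,2\}$ with the following properties:
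\begin{enumerate}
\item $M=|V(F)|\ge m/5$, and every vertex is incident with fewer than $\eta m/100$ chords;
\item $\cS(G)$ contains a translate of $\{w\ell \colon \ell\in L(P,F)\}$;
\item if $P+F$ has an admissible cycle of length $\ell$, then $w\ell\in\cS(G)$.
\end{enumerate}
If at least $m/5$ vertices are incident with chords of $H$, take these chords, $P=P_0$ and $w=1$.

Otherwise, at least $0.79m$ vertices of $H$ have a neighbour outside $H$. At least $0.39m$ of them lie in the same class of the bipartition of $P_0$. Let $P$ be the path through all vertices of this class in their order, so that an edge of $P$ stands for two edges of $P_0$. Assign each of the $0.39m$ vertices to one of its neighbours $z\notin V(H)$, and let $N_z$ be the set of vertices assigned to $z$. For each non-empty $N_z$, put into $F$ all chords of $P$ joining the first vertex of $N_z$ to another vertex of $N_z$. These chords cover all but at most two vertices of $N_z$, so $M\ge0.37m$ and the first property holds.

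A chord $ab$ arising from $N_z$ stands for the path $azb$. All chords arising from $N_z$ share an end, so an admissible path or cycle uses at most one of them. It thus corresponds to a path or cycle of twice the length in $G$. A path between the ends of $P$ can be closed using the remaining arc of $H$. Hence the other two properties hold with $w=2$.

Now apply the dichotomy from Section~\ref{sec:paths}. In case (b), $L(P,F)$ contains a translate of $L(X,F_X)+L(Y,F_Y)$, and by Lemma~\ref{lem:path} both summands have size at least $\gamma M/3\ge\beta m$.

In case (a), the first property allows us to apply Lemma~\ref{lem:four}, which gives sets of rungs $F_1<F_2$ of size at least $\eta m/100$. Take any admissible path in the box of $F_1$ between its two last vertices, and any admissible path in the box of $F_2$ between its two first vertices. Joining them along $X$ and $Y$ gives an admissible cycle. By Lemma~\ref{lem:rungs}, each of the two paths has at least $\beta m$ possible lengths.
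\end{proof}

\begin{lemma}\label{lem:container}
There is a constant $C$ such that for $n \ge 3$ and $m\ge C\log^2n$ there exists a family $\cF(n,m)$ of subsets of $\{3,\ldots,n\}$ with
$$
\sum_{S\in\cF(n,m)}2^{-|S|}\le2^{-\beta m/4}
$$
and the following property. If an $n$-vertex graph $G$ has at least $m$ branch vertices and a cycle missing at most $m/100$ vertices, then $S\subseteq\cS(G)$ for some $S\in\cF(n,m)$.
\end{lemma}
\begin{proof}
Put $k=\beta m$ and $s=\lceil\sqrt k\rceil$. Let $\cF(n,m)$ consist of all sets $A'+B'\subseteq\{3,\ldots,n\}$ of size at least $k/2$, where $A',B'\subseteq\{0,\ldots,n\}$ have size at most $s$. The sum in question is at most $(n+1)^{2s}2^{-k/2}\le2^{-k/4}$ if $C$ is large.

Given $G$, take $A$ and $B$ from Lemma~\ref{lem:sumset}. Translating them in opposite directions, we may assume $\min B=0$, so that $A,B\subseteq\{0,\ldots,n\}$. We choose $A'$ and $B'$ greedily, as in the fingerprint lemma of \cite{nenadov}. Fix any $B'\subseteq B$ of size $s$, and start with $A'=\emptyset$. Every integer lies in at most $s$ of the translates $a+B'$ with $a\in A$. So while $|A'+B'|<k/2$, some translate has more than $s/2$ elements outside $A'+B'$, and we add the corresponding $a$ to $A'$. After at most $s$ steps we have $|A'+B'|\ge k/2$.
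\end{proof}

A Hamiltonian graph with $p$ chords has at least $\sqrt{2p}$ branch vertices. For $p\ge C^2\log^4n$, Lemma~\ref{lem:container} therefore improves the bound $2^{-\Omega(\sqrt p/\log n)}$ in Nenadov's main container lemma to $2^{-\Omega(\sqrt p)}$, which was singled out as a challenge in \cite{nenadov}. As observed there, this is best possible: a cycle with a clique on $m$ consecutive vertices has only $O(m)$ cycle lengths.

For Theorem~\ref{thm:outer} we cannot afford to lose a constant factor, and we need containers for the summands as well. The following lemma is a standard combination of Fourier approximation with Pollard's inequality, of the kind used for counting sumsets by Green and Ruzsa \cite{gr} and by Alon, Granville and Ubis \cite{agu}.

\begin{lemma}\label{lem:triples}
For every $\eps>0$ and sufficiently large $n$ there is a family of at most $2^{\eps n}$ triples of sets with the following property. For all $X,Y\subseteq\{0,\ldots,n\}$ of size at least $\eps n$, some triple $(X^*,Y^*,Z)$ in the family satisfies
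$$
X\subseteq X^*,\qquad Y\subseteq Y^*,\qquad Z\subseteq X+Y,\qquad |Z|\ge|X^*|+|Y^*|-\eps n .
$$
\end{lemma}
\begin{proof}
Let $\delta$ be sufficiently small in terms of $\eps$, and put $\xi=\delta^4/2$. We work in $\mathbb Z_N$ with $N=2n+1$, where sums of two elements of $\{0,\ldots,n\}$ do not wrap around.

Start with the partition of $\mathbb Z_N$ into $\{0,\ldots,n\}$ and its complement, and let $f$ be obtained by averaging $1_X$ over each part. Suppose that for some $a$ we have
$$
\Bigl|\sum_x(1_X-f)(x)\,e^{2\pi iax/N}\Bigr|>\xi N .
$$
Refine the partition according to the value of $ax/N$ modulo $1$, rounded down to a multiple of $\xi/20$, and update $f$. The character is within $\xi/2$ of a function of modulus one which is constant on the new parts. By Cauchy--Schwarz, the mean square of $f$ thus increases by at least $\xi^2/4$. So after at most $4/\xi^2$ steps there is no such $a$.

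Let $X_0=\{x \colon f(x)\ge\delta\}\subseteq\{0,\ldots,n\}$. There are $N^{O_\delta(1)}$ possibilities for $X_0$, and $|X\setminus X_0|\le\delta N$. Define $g$ and $Y_0$ from $Y$ in the same way. Let $Z_0$ be the set of numbers with at least $\delta N$ representations in $X_0+Y_0$. Pollard's inequality with $t=\lfloor\sqrt\delta N\rfloor$ gives $t|Z_0|+\delta N^2\ge t(|X_0|+|Y_0|-t)$, and so
$$
|Z_0|\ge|X_0|+|Y_0|-3\sqrt\delta N .
$$
On $Z_0$ we have $(f*g)(z)=\sum_xf(x)g(z-x)\ge\delta^3N$. Writing $1_X*1_Y-f*g=(1_X-f)*1_Y+f*(1_Y-g)$ and applying Parseval's identity, we get
$$
\sum_z\bigl(1_X*1_Y-f*g\bigr)(z)^2\le4\xi^2N^3 .
$$
Hence $|Z_0\setminus(X+Y)|\le4\xi^2N/\delta^6\le\delta N$.

Take $X^*=X\cup X_0$, $Y^*=Y\cup Y_0$ and $Z=Z_0\cap(X+Y)$. This triple satisfies the required inequality. It is determined by $X_0$, $Y_0$ and three sets of size at most $\delta N$, so at most $2^{\eps n}$ triples arise.
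\end{proof}

\section{Proofs of Theorems \ref{thm:branch} and \ref{thm:sep}}

Call a graph \emph{$m$-lean} if it has fewer than $m$ branch vertices and a cycle $H$ missing at most $m/100$ vertices. In such a graph, all edges outside $H$ lie within a set of at most $2m$ vertices, formed by the branch vertices and the vertices missed by $H$.

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
We prove slightly more. For $m\ge C\log^2n$ and $c=\beta/8$,
\begin{equation}\label{eq:lean}
\text{the $n$-vertex graphs which are not $m$-lean have at most $2^{n-cm}$ cycle sets.}
\end{equation}
The graphs in which every cycle misses more than $m/100$ vertices have at most $2^{n-m/100}$ cycle sets. Lemma~\ref{lem:container} applies to all other graphs which are not $m$-lean, so these have at most
$$
\sum_{S\in\cF(n,m)}2^{n-|S|}\le2^{n-\beta m/4}
$$
cycle sets. Adding the two bounds gives \eqref{eq:lean}.
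\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Up to isomorphism, there are at most $n\cdot n^{2m}\cdot2^{2m^2}$ graphs on $n$ vertices which are $m$-lean. For $m=\sqrt n/2$ this is $2^{n/2+o(n)}$. A $d$-degenerate $m$-lean graph has at most $2dm$ edges outside $H$, so there are at most $n\cdot n^{4dm}$ such graphs. For $m=n/(8d\log n)$ this is again $2^{n/2+o(n)}$. Both statements now follow from \eqref{eq:lean}.
\end{proof}

For Theorem~\ref{thm:sep} we need $m$ to be linear in $n$, so we cannot spend $\log n$ bits on each edge. We encode the graph through a recursive decomposition by separators instead, an idea also used by Dvo\v{r}\'ak and Norine \cite{dn} for counting graphs.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $K$ and $\alpha$ be as in Section~\ref{sec:def}, put $\theta=1-\alpha/2$, and let $r$ be a sufficiently large constant. Given a graph in $\cG$ with $k>r$ vertices, split it into two subgraphs using a separator. Their orders $k_1$ and $k_2$ lie between $k/3$ and $3k/4$, and $k\le k_1+k_2\le k+k^\theta$. The graph is determined up to isomorphism by the isomorphism types of the two subgraphs and the list of pairs of vertices to be identified. Recording the split and this list takes $O(k^{1-\alpha}\log k)\le k^\theta$ bits. We call $k^\theta$ the \emph{cost} of the split. Continue splitting until all subgraphs have at most $r$ vertices, and call the final subgraphs \emph{pieces}.

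Choose $D$ such that $D((4/3)^{1-\theta}-1)\ge2$. We claim that for a graph with $k\ge r/3$ vertices the total cost is at most $k/10-Dk^\theta$. For $k\le r$ there is no cost, and the claim holds as $r$ is large. For $k>r$ we have $k_1^\theta+k_2^\theta\ge(4/3)^{1-\theta}k^\theta$, so by induction the total cost is at most
$$
k^\theta+(k+k^\theta)/10-D(4/3)^{1-\theta}k^\theta\le k/10-Dk^\theta .
$$
This proves the claim. Each split increases the sum of the orders by at most its cost, so the pieces have at most $2k$ vertices in total. It follows that every $k$-vertex graph in $\cG$ has at most $rk$ edges.

Put $m=n/(10r^3)$, and let $G\in\cG$ be an $m$-lean graph on $n$ vertices, with long cycle $H$. Then $G$ has at most $2rm$ edges outside $H$. Thus at most $2rm$ pieces contain such an edge, and we describe each of them with $r^2$ bits. Every other piece is a disjoint union of paths, because $|H|>r$. It is determined by a partition of an integer of size at most $r$, and hence by $O(\sqrt r)$ bits. There are at most $6n/r$ pieces, so $G$ is described up to isomorphism by
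$$
n/10+2r^3m+O(n/\sqrt r)\le n/2
$$
bits. By \eqref{eq:lean}, the $n$-vertex graphs in $\cG$ have at most $2^{n/2+1}+2^{n-cn/(10r^3)}$ cycle sets.
\end{proof}

\section{Proof of Theorem \ref{thm:outer}}

For a tree $T$ with positive integer weights on its vertices, let $\Sigma(T)$ be the set of weights of its non-empty subtrees.

\begin{lemma}\label{lem:tree}
Trees of total weight at most $n$ give at most $2^{n/2+o(n)}$ different sets $\Sigma(T)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
The lower bound is given by Faudree's construction. For the upper bound, consider first a $2$-connected outerplanar graph with $k$ vertices, drawn with all vertices on the outer face. Its inner faces form a tree $T$, in which two faces are adjacent if they share an edge. Give a face of length $\ell$ the weight $\ell-2$. The cycles of the graph are exactly the boundaries of subtrees of $T$, and a subtree of weight $w$ has a boundary of length $w+2$. Thus the cycle set is $\Sigma(T)+2$, and $T$ has total weight $k-2$.

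In an arbitrary $n$-vertex outerplanar graph, the trees of the $2$-connected components have total weight at most $n$. Those of weight at most $\sqrt n$ contribute a set of lengths for which there are at most $2^{\sqrt n}$ possibilities. There are at most $\sqrt n$ other trees, and $2^{o(n)}$ choices for their weights $n_1,n_2,\ldots$. By Lemma~\ref{lem:tree}, each choice gives at most $\prod_i2^{(1/2+o(1))n_i}\le2^{n/2+o(n)}$ sets.
\end{proof}

To prove Lemma~\ref{lem:tree} we find sets $X$ and $Y$ which determine $\Sigma(T)$ up to $o(n)$ bits, and which satisfy $X+Y\subseteq\Sigma(T)$. The more information they carry, the more of $\Sigma(T)$ is taken up by their sumset.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Fix a small $\eps>0$. We may assume that $T$ has weight larger than $n^{0.9}$. Root $T$, and repeatedly mark a lowest vertex whose remaining subtree has weight larger than $n^{0.9}$ and remove that subtree. This gives a non-empty set $R$ of at most $n^{0.1}$ marked vertices such that every component of $T-R$ has weight at most $n^{0.9}$. The \emph{core} $T_0$ is the smallest subtree containing $R$. We call the components of $T-V(T_0)$ \emph{bushes}.

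\paragraph{Removing most bushes.} A bush is \emph{small} if its weight is at most $n^{0.1}$. A small bush is \emph{remote} if every path from its neighbour in the core to a vertex of $R$ is adjacent to at least $2n^{0.3}$ small bushes.

Every path in the core which starts in $R$ is an initial segment of one of the $|R|^2$ paths with both ends in $R$. Along each of these, the initial segments adjacent to fewer than $2n^{0.3}$ small bushes are nested. Therefore at most $2n^{0.5}$ small bushes are not remote. At most $n^{0.9}$ bushes are not small, so all but $O(n^{0.9})$ bushes are remote.

Let $J$ be the union of all arithmetic progressions in $\Sigma(T)$ with at least $n^{0.2}$ terms and difference at most $n^{0.1}$. Maximal progressions with the same difference are disjoint, so $J$ is a union of at most $n^{0.9}$ progressions. Hence there are $2^{o(n)}$ possibilities for $J$.

Consider a subtree of weight larger than $n^{0.9}$ which meets a remote bush. It contains a vertex of $R$, and therefore the neighbours in the core of at least $2n^{0.3}$ small bushes. For each of these bushes independently, we can remove its intersection with the subtree if this is non-empty, and add the whole bush otherwise. Each such operation changes the weight by a non-zero integer of absolute value at most $n^{0.1}$. At least $n^{0.2}$ of the changes are equal, so the weight of the subtree belongs to $J$. It follows that
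\begin{equation}\label{eq:sigma}
\Sigma(T)=\bigl(\Sigma(T)\cap[1,n^{0.9}]\bigr)\cup J\cup\Sigma',
\end{equation}
where $\Sigma'$ is the set of weights of subtrees which meet the core and avoid all remote bushes. The first two sets on the right have $2^{o(n)}$ possible values, and we regard them as fixed.

\paragraph{Encoding the rest.} Delete the remote bushes and contract each remaining bush to a leaf, obtaining a tree $T^*$. To each vertex $b$ of $T^*$ we attach a set $A_b$ of positive integers. If $b$ is in the core, then $A_b$ consists of its weight. If $b$ is a bush, then $A_b$ consists of the weights of those subtrees of the bush which contain its vertex adjacent to the core. We have $|A_b|\le n^{0.9}$ and $\sum_b\max A_b\le n$. The set $\Sigma'$ is determined by $T^*$, its core, and the sets $A_b$.

The \emph{frame} of $T$ consists of the unweighted tree $T^*$, its core, and the sizes $|A_b|$. The tree $T^*$ has at most $n$ vertices and $O(n^{0.9})$ leaves, and only $O(n^{0.9})$ of the sizes differ from $1$. So there are $2^{o(n)}$ frames up to isomorphism, and we fix one. Put $\mu=\sum_b|A_b|$.

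For a list $b_1,\ldots,b_k$ of distinct vertices of $T^*$, define its \emph{code} to be
$$
\bigcup_{i=1}^k\bigl(\max A_{b_1}+\cdots+\max A_{b_{i-1}}+A_{b_i}\bigr)\subseteq\{1,\ldots,n\}.
$$
Each set in this union lies entirely above the previous one. Thus the code has size $\sum_i|A_{b_i}|$, and given the frame and the list it determines every $A_{b_i}$. If $\mu\le5\eps n$, we use a single list of all vertices. There are at most $\sum_{j\le5\eps n}\binom nj\le2^{n/2}$ possible codes, which suffices by \eqref{eq:sigma}.

Suppose $\mu>5\eps n$, and give each vertex $b$ the mass $|A_b|$. Root $T^*$ at a vertex $o$ such that every component of $T^*-o$ has mass at most $\mu/2$. Bushes are leaves of mass at most $n^{0.9}<\mu/2$, so $o$ is in the core. Divide the components of $T^*-o$ into two groups, each of mass at least $\mu/5>\eps n$. (Take a single component of mass at least $\mu/5$ as the first group if there is one, and otherwise fill the first group greedily.) Let $X$ be the code of a list consisting of $o$ and the first group, and let $Y$ be the code of a list consisting of the second group. In both lists no vertex precedes its parent. All these choices can be made depending only on the frame.

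Every element of $X$ is the weight of a subtree of $T$ which contains $o$ and otherwise lies in the first group. Every element of $Y$ is the weight of a union of subtrees of the second group, each adjacent to $o$. Consequently
$$
X+Y\subseteq\Sigma(T).
$$

\paragraph{Counting.} Apply Lemma~\ref{lem:triples} to $X$ and $Y$, and consider all trees with the fixed data which give the same triple $(X^*,Y^*,Z)$. Since $X$ and $Y$ determine $\Sigma(T)$, these trees give at most $2^{|X^*|+|Y^*|}$ sets $\Sigma(T)$. Since $Z\subseteq\Sigma(T)\subseteq\{1,\ldots,n\}$, they also give at most $2^{n-|Z|}$ sets. The product of the two bounds is at most $2^{n+\eps n}$, so the smaller one is at most $2^{n/2+\eps n/2}$. Summing over all triples and all choices of the fixed data, we obtain at most $2^{n/2+2\eps n}$ sets for large $n$. As $\eps$ can be taken arbitrarily small, the lemma follows.
\end{proof}

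\section{Concluding remarks}

Whether all $n$-vertex graphs together have at most $2^{(1-c)n}$ cycle sets remains open. By \eqref{eq:lean}, for any fixed $\eps>0$ it is enough to consider graphs with an almost spanning cycle and at most $\eps n$ branch vertices. We handle such graphs only by counting them, and without separators there are too many. This is already so for subdivisions of cubic graphs, where the missing range is between about $n/\log n$ and $\eps n$ branch vertices. Since Lemma~\ref{lem:container} is optimal, further progress has to use more than the number of branch vertices.

We do not know whether the constant in Theorem~\ref{thm:sep} can be chosen independently of the class. In view of Theorem~\ref{thm:outer}, it is also natural to ask whether planar graphs have $2^{n/2+o(n)}$ cycle sets.

\end{document}
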